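\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mz}{\mathbb{M}}
\newcommand{\Em}{\mathbb{E}_{\mu}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\tav}{t_{\mathrm{av}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\LSI}{LSI}
\DeclareMathOperator{\MLSI}{MLSI}
\DeclareMathOperator{\CMLSI}{CMLSI}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\allowdisplaybreaks

\begin{document}

\title[CMLSI for trace class semigroups]{Matrix-valued modified logarithmic Sobolev inequality for trace class semigroups and hypoelliptic heat kernel measures}
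\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric Markov semigroup which is trace class at some time satisfies a modified log-Sobolev inequality for matrix-valued functions, uniformly in the matrix dimension, if and only if it satisfies the scalar one. No curvature bound, gradient estimate or ultracontractivity is assumed. It follows that the scalar and the matrix-valued inequalities are equivalent for a large class of measures on noncompact Riemannian and sub-Riemannian manifolds. We also show that hypoelliptic heat kernel measures on every connected Lie group satisfy the matrix-valued inequality. For the Heisenberg group this answers a question of Gao and Gordina.
\end{abstract}
\maketitle

\section{Introduction}

The log-Sobolev inequality of L.~Gross \cite{Gross} is a basic tool for studying convergence to equilibrium, and it is known for a great variety of Markov semigroups (see \cite{BGL}). Quantum information theory asks for more. There the classical process may be correlated with a quantum system, so densities become matrix-valued, and one needs a rate of entropy decay that does not depend on the size of the matrices. In this paper we show that, under a weak spectral condition, the scalar inequality already gives such a rate.

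Let $P_t=e^{t\cL}$ be a symmetric Markov semigroup on a probability space $(\Omega,\mu)$, with Dirichlet form $\E$. For a function $f$ with values in the positive $n\times n$ matrices, write $\Em f=\int f\,d\mu$ and
\[
\Ent(f)=\int_\Omega\tr(f\ln f)\,d\mu-\tr\big(\Em f\ln\Em f\big).
\]
Consider the inequality
\begin{equation}\label{eq:intro}
\Ent(f)\leqslant-\frac1{2\la}\int_\Omega\tr\big((\cL f)\ln f\big)\,d\mu .
\end{equation}
For $n=1$ this is the \emph{modified log-Sobolev inequality} (MLSI), which for diffusions is the same as Gross' inequality (LSI). When \eqref{eq:intro} holds for all $n$ with one $\la>0$, it is called a \emph{complete modified log-Sobolev inequality} (CMLSI) \cite{GJL}. We denote the optimal constants by $\la_{\MLSI}\geqslant\la_{\CMLSI}$.

The general criteria for a CMLSI have so far needed hypotheses much stronger than the scalar inequality. H.~Li, M.~Junge and N.~LaRacuente \cite{LJL} proved it under positive Ricci curvature, and M.~Brannan, L.~Gao and M.~Junge \cite{BGJ} proved it on compact Riemannian manifolds. L.~Gao and M.~Gordina \cite{GG} replaced curvature by a gradient estimate, and obtained the first subelliptic example, on $\operatorname{SU}(2)$. Gao, Junge, LaRacuente and Li \cite{GJLL} then bounded $1/\la_{\CMLSI}$ by the $L^\infty$-mixing time, which covers all sub-Laplacians on compact manifolds. Most recently, for quantum semigroups in finite dimensions, L.~Gao and L.~Wang \cite{GW} derived a CMLSI from a spectral gap together with completely bounded hyperboundedness. The latter is itself an assumption on all matrix amplifications.

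On noncompact spaces the $L^\infty$-mixing time is often infinite, for instance when $\mu$ has Gaussian tails. In the sub-Riemannian case there is no Ricci bound to use instead. The model example is the heat kernel measure on the Heisenberg group. Its scalar LSI is due to H.-Q.~Li \cite{Li}, and its CMLSI was left as an open question in \cite[Section 5]{GG}.

Our main result needs only the heat trace $Z(t)=\Tr P_t\in[1,\infty]$, taken on $L^2(\mu)$. Define the \emph{average mixing time}
\[
\tav=\inf\{t>0:\ Z(t)\leqslant2\}.
\]

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Every symmetric Markov semigroup satisfies
\[
\frac1{\la_{\MLSI}}\leqslant\frac1{\la_{\CMLSI}}\leqslant\frac{34}{\la_{\MLSI}}+2\tav .
\]
In particular, if $P_t$ is trace class for some $t>0$, then it satisfies a $\CMLSI$ if and only if it satisfies the scalar $\MLSI$.
\end{theorem}

The trace condition says that the $k$-th eigenvalue of $-\cL$ grows at least like a multiple of $\ln k$. The time $\tav$ is at most the $L^\infty$-mixing time, and it can be finite when the latter is not. The theorem also applies to jump processes that are not hyperbounded.

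For diffusions in finite dimensions, the trace condition is usually a consequence of the scalar inequality.

\begin{theorem}[Theorem \ref{thm:weighted}]\label{thm:B}
Let $(M,d,m)$ be a complete Riemannian or sub-Riemannian manifold on which volume doubling and the Poincar\'e inequality hold uniformly for balls of radius at most one. Let $d\mu=e^{-V}dm$ be a probability measure with a tame potential $V$. Then $\mu$ satisfies a $\CMLSI$ if and only if it satisfies the scalar $\LSI$.
\end{theorem}

Tame potentials are introduced in Definition \ref{def:tame}. They include all measurable $V$ of at most quadratic growth, and all polynomials on $\mathbb R^N$ that are bounded below. No convexity is required.

F.~Baudoin and G.~Yang \cite{BY} recently extended H.-Q.~Li's scalar inequality to all connected Lie groups. Combining their result with Theorem \ref{thm:B}, we answer the question of \cite{GG} in the same generality.

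\begin{theorem}[Theorem \ref{thm:OU} and Corollary \ref{cor:heis}]\label{thm:C}
Let $G$ be a connected Lie group with a left-invariant sub-Laplacian satisfying H\"ormander's condition. For every $t>0$, the heat kernel measure at time $t$ satisfies a $\CMLSI$ for the horizontal gradient. If $G$ has polynomial volume growth, then
\[
\la_{\CMLSI}\geqslant \frac ct\qquad\text{for all }t>0 .
\]
On a Carnot group $c>0$ depends only on the homogeneous dimension. On the Heisenberg groups it is an absolute constant.
\end{theorem}

We now describe the proof of Theorem \ref{thm:A}. As in \cite{GW}, we split the entropy into a bounded part and a tail by Frenkel's integral formula \cite{Frenkel}, and compare the tail with a remainder built from $\sqrt f$. We control the bounded part by the spectral gap, using the nonpositive curvature of the cone of positive matrices. The main new step concerns the tail. We construct a single orthonormal basis, independent of the point of $\Omega$, in which the diagonal entries of $f$ account for the tail up to a constant factor and a multiple of the Fisher information. The scalar inequality can then be applied to these entries. The heat trace enters through a purification, which moves the remaining quantum entropy from the matrix algebra to $L^2(\mu)$.

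Section \ref{s:prelim} collects definitions and standard facts. In Section \ref{s:main} we prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{s:ou} treats heat kernel measures. Section \ref{s:final} discusses some consequences and the question, which we do not settle, of whether the term $\tav$ can be removed.

\subsection*{Notation}
We write $\Mz_n$ for the complex $n\times n$ matrices, $\tr$ for the matrix trace, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\I$ for the identity matrix. We abbreviate $A+r\I$ to $A+r$. The positive part of a Hermitian matrix $A$ is $A_+$, and $\ln_+=\max(\ln,0)$. All probability spaces are standard.

\section{Preliminaries}\label{s:prelim}

\subsection{Logarithmic Sobolev inequalities}
Let $P_t=e^{t\cL}$ be a strongly continuous semigroup of symmetric, positivity preserving operators on $L^2(\Omega,\mu)$ with $P_t1=1$. Let $\nu_s$ be the probability measure on $\Omega^2$ given by $\iint g(x)h(y)\,d\nu_s=\int gP_sh\,d\mu$. For a function $F$ with values in a finite-dimensional Hilbert space, the Dirichlet form is the monotone limit
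\begin{equation}\label{eq:form}
\E(F,F)=\lim_{s\downarrow0}\frac1{2s}\iint\|F(x)-F(y)\|^2\,d\nu_s(x,y),
\end{equation}
and $F\in L^2$ belongs to $\dom(\E)$ exactly when the limit is finite \cite[Chapter 1]{FOT}. For matrices we use the norm $\|\cdot\|_2$. By \eqref{eq:form}, Lipschitz maps preserve $\dom(\E)$.

Let $\cA_n$ be the set of $\Mz_n$-valued $f\in\dom(\E)$ such that $c\I\leqslant f\leqslant C\I$ for some $0<c<C$. For positive definite $A,B$ put
\[
\Delta(A,B)=\tr(A-B)(\ln A-\ln B).
\]
By polarization of \eqref{eq:form}, the \emph{Fisher information} of $f\in\cA_n$ is
\begin{equation}\label{eq:fisher}
I(f):=\E(f,\ln f)=\lim_{s\downarrow0}\frac1{2s}\iint\Delta\big(f(x),f(y)\big)\,d\nu_s(x,y).
\end{equation}

\begin{definition}
For $\la>0$, the semigroup satisfies
\begin{enumerate}
\item[i)] $\LSI(\la)$ if $\Ent(g^2)\leqslant\frac2\la\E(g,g)$ for all real $g\in\dom(\E)$;
\item[ii)] $\MLSI(\la)$ if $\Ent(f)\leqslant\frac1{2\la}I(f)$ for all $f\in\cA_1$;
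\item[iii)] $\CMLSI(\la)$ if $\Ent(f)\leqslant\frac1{2\la}I(f)$ for all $n\geqslant1$ and $f\in\cA_n$.
\end{enumerate}
\end{definition}

Differentiation along the semigroup shows that iii) is equivalent to the decay $\Ent(P_tf)\leqslant e^{-2\la t}\Ent(f)$ for matrix-valued $f$.

The \emph{spectral gap} $\gamma$ is the best constant in the Poincar\'e inequality
\begin{equation}\label{eq:PI}
\gamma\int\|F-\Em F\|^2\,d\mu\leqslant\E(F,F).
\end{equation}
It is the same for scalar and for vector-valued functions. Recall that $\la_{\LSI}\leqslant\la_{\MLSI}\leqslant\gamma$, and that $\la_{\LSI}=\la_{\MLSI}$ for diffusions \cite[Chapter 5]{BGL}.

If $\gamma>0$ and $Z(t)<\infty$ for some $t$, then $Z(t)\to1$ as $t\to\infty$, and so $\tav<\infty$. In terms of the eigenvalues $0<\gamma_1\leqslant\gamma_2\leqslant\cdots$ of $-\cL$ on functions of mean zero,
\begin{equation}\label{eq:eig}
\sup_{k\geqslant1}\frac{\ln k}{\gamma_k}\leqslant\tav\leqslant2\sup_{k\geqslant1}\frac{\ln(k+1)}{\gamma_k}.
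\end{equation}
The first bound follows from $Z(t)-1\geqslant ke^{-t\gamma_k}$, and the second from $\sum_{k\geqslant1}(k+1)^{-2}<1$.

\subsection{Trace inequalities}
For positive matrices $A,B$ such that the range of $A$ lies in that of $B$, the relative entropy is
\[
D(A\|B)=\tr(A\ln A-A\ln B-A+B).
\]
Thus $\Ent(f)=\int D(f\|\Em f)\,d\mu$ and $\Delta(A,B)=D(A\|B)+D(B\|A)$. By the data processing inequality \cite{Lindblad}, $D$ does not increase under a partial trace, nor when we keep only the diagonal in an orthonormal basis. Hence \eqref{eq:fisher} gives, for every orthonormal basis $\mathcal B$ of $\mathbb C^n$ and $f\in\cA_n$,
\begin{equation}\label{eq:DPI}
\sum_{e\in\mathcal B}I(f_e)\leqslant I(f),\qquad f_e(x):=\langle e,f(x)e\rangle .
\end{equation}

Let $A$ and $B$ have orthonormal eigenbases $(x_i)$, $(y_j)$ with eigenvalues $(a_i)$, $(b_j)$. For a function $k$ of two variables we set
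\[
[k](A,B)=\sum_{i,j}k(a_i,b_j)\,|\langle x_i,y_j\rangle|^2 .
\]
If $k(a,b)=\phi(a)\psi(b)$, this equals $\tr\phi(A)\psi(B)$. The weights are nonnegative, so every scalar inequality between sums of such products gives a trace inequality. We call this \emph{Klein's principle}. For example, $4(\sqrt a-\sqrt b)^2\leqslant(a-b)(\ln a-\ln b)$ gives $4\|\sqrt A-\sqrt B\|_2^2\leqslant\Delta(A,B)$, and therefore
\begin{equation}\label{eq:sqrt}
\E(\sqrt f,\sqrt f)\leqslant\tfrac14I(f),\qquad f\in\cA_n .
\end{equation}

For $u\geqslant0$ define
\[
h_u(A,B)=\tr(A-uB)_+=\max_{0\leqslant T\leqslant\I}\tr T(A-uB).
\]
The second expression shows that $h_u$ is jointly convex, and that $\tr(\cdot)_+$ is monotone.

Finally, for positive definite matrices let
\[
\delta(A,B)=\|\ln(B^{-1/2}AB^{-1/2})\|_2 .
\]
This is a metric, it is invariant under $A\mapsto CAC^*$ for invertible $C$, and
\begin{equation}\label{eq:EMI}
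\|\ln A-\ln B\|_2\leqslant\delta(A,B);
\end{equation}
see \cite[Section 6.1]{Bhatia}. Inequality \eqref{eq:EMI} expresses the nonpositive curvature of $\delta$.

\subsection{Sub-Laplacians}
Let $M$ be a connected manifold with a smooth positive measure $m$, and let $X_1,\dots,X_k$ be smooth vector fields satisfying H\"ormander's condition. Write $|\nabla g|^2=\sum_i|X_ig|^2$. We assume that the Carnot--Carath\'eodory distance $d$ is complete. Every complete Riemannian manifold is of this form, as one sees by projecting the coordinate fields under an isometric embedding. We fix $o\in M$ and normalize $m(B(o,1))=1$.

\begin{definition}\label{def:tame}
Let $K\geqslant2$.
\begin{enumerate}
\item[i)] The space $(M,d,m)$ is \emph{$K$-regular} if for every ball $B=B(x,r)$ with $r\leqslant1$ and every smooth $g$,
\[
m(B(x,2r))\leqslant K\,m(B),\qquad\int_B|g-g_B|^2\,dm\leqslant Kr^2\int_B|\nabla g|^2\,dm ,
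\]
where $g_B$ is the $m$-average of $g$ over $B$.
\item[ii)] A measurable function $V:M\to\mathbb R$ is \emph{$K$-tame} if $V(o)\leqslant K$ and, with $W(x)=1+d(o,x)^2+V(x)_+$,
\[
|V(y)|\leqslant KW(x)\qquad\text{whenever }d(x,y)\leqslant e^{-KW(x)} .
\]
It is \emph{tame} if it is $K$-tame for some $K$.
\end{enumerate}
\end{definition}

Riemannian manifolds with Ricci curvature bounded below are regular, by the Bishop--Gromov theorem and \cite{Buser}. Any measurable $V$ with $|V|\leqslant C(1+d(o,\cdot)^2)$ is tame. So is any $V\in C^1$ that is bounded below and satisfies $|\nabla V|\leqslant e^{CW}$: for large $K$, such a function cannot increase by $1$ along a horizontal curve of length $e^{-KW(x)}$ starting at $x$.

Let $d\mu=e^{-V}dm$ be a probability measure with $V$ tame. Since $V$ is locally bounded, the form
\[
\E(g,g)=\int_M|\nabla g|^2\,d\mu,\qquad g\in C_c^\infty(M),
\]
is closable. By completeness, the domain of its closure contains the constants and the bounded Lipschitz functions. The generator is the weighted sub-Laplacian $-\nabla^*\nabla$, with the adjoint taken in $L^2(\mu)$. We say that $\mu$ satisfies an LSI or a CMLSI if the corresponding semigroup does.

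\section{Heat trace and Fisher information}\label{s:main}

\subsection{A complete Poincar\'e inequality}
We first determine how much of the matrix entropy is controlled by the spectral gap alone. For positive definite $A,B$ define
\[
J(A,B)=\int_0^\infty\delta(A+r,B+r)^2\,dr .
\]
Part i) of the next lemma is Frenkel's formula \cite{Frenkel} in the form of \cite[Corollary 2.3]{HT}. Its proof by eigenvalue counting appears in \cite{YG}, and the same argument gives ii).

\begin{lemma}\label{lem:count}
For positive definite $A,B\in\Mz_n$,
\begin{enumerate}
\item[i)] $\displaystyle D(A\|B)=\int_1^\infty\Big(\frac{h_u(A,B)}u+\frac{h_u(B,A)}{u^2}\Big)du$;
\item[ii)] $\displaystyle J(A,B)=\int_1^\infty\frac{2\ln u}{u(u-1)}\big(h_u(A,B)+h_u(B,A)\big)\,du$;
\item[iii)] $J$ is jointly convex, and $J(A,B)\leqslant\Delta(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_1(r),\dots,\theta_n(r)$ be the eigenvalues of $(B+r)^{-1/2}(A+r)(B+r)^{-1/2}$, and let $u>1$. By Sylvester's law of inertia, the number of $i$ with $\theta_i(r)>u$ is the number of eigenvalues of $A-uB$ that exceed $(u-1)r$. Integrating in $r$, and then exchanging $A$ and $B$, we get
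\begin{equation}\label{eq:count}
\begin{split}
\int_0^\infty\#\{i:\theta_i(r)>u\}\,dr&=\frac{h_u(A,B)}{u-1},\\
\int_0^\infty\#\{i:\theta_i(r)<1/u\}\,dr&=\frac{h_u(B,A)}{u-1}.
\end{split}
\end{equation}
Now $\delta(A+r,B+r)^2=\sum_i(\ln\theta_i(r))^2$ and
\[
(\ln\theta)^2=\int_1^\infty\big(1_{\theta>u}+1_{\theta<1/u}\big)\frac{2\ln u}u\,du .
\]
So \eqref{eq:count} gives ii).

For i) we use instead
\[
\psi(\theta):=\theta-1-\ln\theta=\int_1^\infty\Big(1_{\theta>u}\frac{u-1}u+1_{\theta<1/u}\frac{u-1}{u^2}\Big)du .
\]
We have
\[
\sum_i\psi(\theta_i(r))=\tr\big((A+r)(B+r)^{-1}-\I-\ln(A+r)+\ln(B+r)\big).
\]
This is $[k_r](A,B)$ for $k_r(a,b)=\psi(\frac{a+r}{b+r})$. Since $\int_0^\infty k_r(a,b)\,dr=a\ln(a/b)-a+b$, its integral in $r$ is $D(A\|B)$, and i) follows from \eqref{eq:count}.

Convexity in iii) follows from ii). Since $(\ln\theta)^2\leqslant\theta+\theta^{-1}-2$,
\[
\delta(A+r,B+r)^2\leqslant\tr(A-B)\big((B+r)^{-1}-(A+r)^{-1}\big),
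\]
and the integral of the right side over $r>0$ is $\Delta(A,B)$.
\end{proof}

The next proof uses a known device from the study of nonlinear spectral gaps \cite{WangMT,IN}: a map into a manifold of nonpositive curvature is linearized at its barycenter.

\begin{prop}\label{prop:PI}
If $\gamma>0$, then for all $n$ and $f\in\cA_n$,
\[
\int J(f,\Em f)\,d\mu\leqslant\frac4\gamma I(f).
\]
\end{prop}

\begin{proof}
Fix $r>0$. The function $A\mapsto\int\delta(f+r,A)^2\,d\mu$ is continuous on the positive definite matrices and tends to infinity with $\|\ln A\|_2$. Let $A$ be a minimizer and put $Y=A^{-1/2}(f+r)A^{-1/2}$. By invariance of $\delta$, the identity matrix minimizes $\int\delta(Y,\cdot)^2\,d\mu$. For Hermitian $H$,
\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\delta(Y,e^{\varepsilon H})^2
=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\tr\big(\ln(e^{-\varepsilon H/2}Ye^{-\varepsilon H/2})\big)^2=-2\tr(H\ln Y).
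\]
Hence $\Em\ln Y=0$.

Write $\delta_r(x,y)=\delta(f(x)+r,f(y)+r)=\delta(Y(x),Y(y))$. The triangle inequality through $\I$, followed by \eqref{eq:PI} and \eqref{eq:EMI}, gives
\[
\iint\delta_r^2\,d\mu\,d\mu\leqslant4\int\|\ln Y\|_2^2\,d\mu\leqslant\frac4\gamma\E(\ln Y,\ln Y)
\leqslant\frac4\gamma\liminf_{l\to\infty}\frac l2\iint\delta_r^2\,d\nu_{1/l}.
\]
We integrate the two outer terms in $r$. By Fatou's lemma, Lemma \ref{lem:count} iii) and \eqref{eq:fisher},
\[
\iint J\big(f(x),f(y)\big)\,d\mu(x)\,d\mu(y)\leqslant\frac4\gamma I(f).
\]
Since $J$ is convex, Jensen's inequality in $y$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:tail}
If $\gamma>0$, $f\in\cA_n$ and $\sigma=\Em f$, then
\[
\Ent(f)\leqslant\frac3\gamma I(f)+\int_\Omega\int_2^\infty h_u(f,\sigma)\,\frac{du}u\,d\mu .
\]
\end{cor}

\begin{proof}
Let $\omega(u)=\frac{2\ln u}{u(u-1)}$. Then $1/u\leqslant\frac34\omega(u)$ for $1<u\leqslant2$, and $1/u^2\leqslant\frac12\omega(u)$ for all $u>1$. By Lemma \ref{lem:count} i) and ii),
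\[
D(f\|\sigma)\leqslant\frac34J(f,\sigma)+\int_2^\infty h_u(f,\sigma)\,\frac{du}u .
\]
Integrate over $\Omega$ and apply Proposition \ref{prop:PI}.
\end{proof}

\subsection{From matrix-valued to scalar entropy}
It remains to estimate the tail in Corollary \ref{cor:tail}. For $s>0$ let
\[
\Lambda_s(a)=a\ln(1+a/s),\qquad a\geqslant0 .
\]
We need two scalar inequalities:
\begin{align}
a\ln(1+c/s)&\leqslant\Lambda_s(a)+c, &&a,c\geqslant0,\label{eq:Y1}\\
\Lambda_s(a)&\leqslant a\ln(1+c/s)+a(\ln a-\ln c)+c, &&a\geqslant0,\ c>0.\label{eq:Y2}
\end{align}
The first holds because $a\ln\frac{s+c}{s+a}\leqslant a\frac{c-a}{s+a}\leqslant c$. The second holds because $a\ln\frac{s+a}{s+c}\leqslant a\ln_+\frac ac\leqslant a\ln\frac ac+c$.

The following lemma reduces the problem to blocks on which $\sigma$ is almost scalar. The usual pinching estimate \cite{HP} loses the logarithm of the number of blocks, and this number is not bounded uniformly in $n$. For the tail we can replace that loss by a constant factor.

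\begin{lemma}\label{lem:pinch}
Let $g\geqslant0$ and $\sigma>0$ be matrices. For $j\in\mathbb Z$ let $s_j=4^j$, and let $p_j$ be the spectral projection of $\sigma$ for the interval $[s_j,4s_j)$. Then
\[
\int_1^\infty h_v(g,\sigma)\,\frac{dv}v\leqslant5\tr g+2\sum_j\tr\Lambda_{s_j}(p_jgp_j).
\]
\end{lemma}

\begin{proof}
We begin with the argument of Nussbaum and Szko\l a \cite{NS}. Let $(x_i,a_i)$ and $(y_l,b_l)$ be orthonormal eigenvectors and eigenvalues of $g$ and $\sigma$. For any projection $T$,
\begin{align*}
\tr g(\I-T)+v\tr\sigma T&=\sum_{i,l}\Big(a_i|\langle x_i,(\I-T)y_l\rangle|^2+vb_l|\langle x_i,Ty_l\rangle|^2\Big)\\
&\geqslant\sum_{i,l}\frac{va_ib_l}{a_i+vb_l}|\langle x_i,y_l\rangle|^2,
\end{align*}
since $a|z|^2+b|z'|^2\geqslant\frac{ab}{a+b}|z+z'|^2$. We subtract this from $\tr g$ and let $T$ be the support of $(g-v\sigma)_+$. The result is $h_v(g,\sigma)\leqslant\big[\frac{a^2}{a+vb}\big](g,\sigma)$. As $\int_1^\infty\frac{a^2}{a+vb}\frac{dv}v=a\ln(1+a/b)$, we obtain
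\begin{equation}\label{eq:NS}
\begin{split}
\int_1^\infty h_v(g,\sigma)\,\frac{dv}v&\leqslant\sum_j\tr\big(p_j\,g\ln(1+g/s_j)\big)\\
&\leqslant\tr g+\sum_j\tr\big(p_j\,g\ln_+(g/s_j)\big).
\end{split}
\end{equation}

Put $B_j=g^{1/2}p_jg^{1/2}$ and $C_j=(\sqrt{s_jg}-s_j)_+$. Then $\ln_+(g/s_j)=2\ln(1+C_j/s_j)$, and this matrix commutes with $g^{1/2}$. By \eqref{eq:Y1} and Klein's principle,
\[
\tr\big(p_j\,g\ln_+(g/s_j)\big)=2\tr\big(B_j\ln(1+C_j/s_j)\big)\leqslant2\tr\Lambda_{s_j}(B_j)+2\tr C_j .
\]
The matrices $B_j$ and $p_jgp_j$ have the same nonzero eigenvalues. Moreover $\sum_j\tr C_j\leqslant2\tr g$, because $\sum_{j:\,s_j<a}\sqrt{s_ja}\leqslant2a$. Inserting these facts in \eqref{eq:NS} proves the lemma.
\end{proof}

The heat trace is used only in the next lemma.

\begin{lemma}\label{lem:pure}
Suppose $\tav<\infty$. Let $Q\in\dom(\E)$ be a bounded function with values in the $k\times n$ matrices, with $\Em Q=0$. Let $w=\|Q\|_2^2$. Then
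\[
\Ent(QQ^*)\leqslant\Ent(w)+\tav\,\E(Q,Q).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\Em w=1$. Regard $Q(x)$ as a vector $\xi(x)\in\mathbb C^k\otimes\mathbb C^n$ and let $\Pi=\xi\xi^*$. The partial trace of $\Pi$ over $\mathbb C^n$ is $QQ^*$, and $\tr\Pi\ln\Pi=w\ln w$. Write $\Em\Pi=\sum_a\pi_av_av_a^*$ with orthonormal $v_a$ and $\pi_a>0$, so that $\sum_a\pi_a=1$. By data processing,
\begin{equation}\label{eq:pure}
\Ent(QQ^*)\leqslant\Ent(\Pi)=\Ent(w)-\sum_a\pi_a\ln\pi_a .
\end{equation}

The scalar functions $\phi_a=\pi_a^{-1/2}\langle v_a,\xi\rangle$ are orthonormal in $L^2(\mu)$ and have mean zero. Also $\xi=\sum_a\sqrt{\pi_a}\,\phi_av_a$ almost everywhere, so that
\[
\E(Q,Q)=\sum_a\pi_aE_a,\qquad E_a:=\E(\phi_a,\phi_a).
\]
Let $t>\tav$. Jensen's inequality for the spectral measure of $\phi_a$ gives
\[
\sum_ae^{-tE_a}\leqslant\sum_a\langle\phi_a,P_t\phi_a\rangle\leqslant Z(t)-1\leqslant1 .
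\]
By concavity of the logarithm, $\sum_a\pi_a\ln(e^{-tE_a}/\pi_a)\leqslant0$. That is, $-\sum_a\pi_a\ln\pi_a\leqslant t\,\E(Q,Q)$. We insert this in \eqref{eq:pure} and let $t\downarrow\tav$.
\end{proof}

Within one block we can now pass to the diagonal.

\begin{lemma}\label{lem:diag}
Under the assumptions of Lemma \ref{lem:pure}, let $g=QQ^*$ and let $\mathcal B$ be an orthonormal eigenbasis of $\Em g$. Then for every $s>0$,
\[
\int\tr\Lambda_s(g)\,d\mu\leqslant\sum_{e\in\mathcal B}\int\Lambda_s(g_e)\,d\mu+\tav\,\E(Q,Q)+2\int\tr g\,d\mu ,
\]
where $g_e=\langle e,ge\rangle$.
\end{lemma}

\begin{proof}
Let $w=\tr g$. We may assume $\Em w>0$. We compare $g$ with the function
\[
\tilde g(x)=\frac{w(x)}{\Em w}\,\Em g ,
\]
which is diagonal in $\mathcal B$ and has trace $w$. For almost every $x$, the range of $g(x)$ lies in that of $\tilde g(x)$. On the latter space, \eqref{eq:Y2} and Klein's principle give
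\[
\tr\Lambda_s(g)\leqslant\tr g\ln(1+\tilde g/s)+\tr g(\ln g-\ln\tilde g)+w .
\]
By \eqref{eq:Y1}, the first term on the right satisfies
\[
\tr g\ln(1+\tilde g/s)=\sum_{e\in\mathcal B}g_e\ln(1+\tilde g_e/s)\leqslant\sum_{e\in\mathcal B}\Lambda_s(g_e)+w .
\]
The integral of the second term is
\[
\int\tr(g\ln g)\,d\mu-\int w\ln\frac w{\Em w}\,d\mu-\tr(\Em g\ln\Em g)=\Ent(g)-\Ent(w).
\]
By Lemma \ref{lem:pure} this is at most $\tav\,\E(Q,Q)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P_t$ be a symmetric Markov semigroup with $\gamma>0$ and $\tav<\infty$. For every $n$ and $f\in\cA_n$ there is an orthonormal basis $\mathcal B$ of $\mathbb C^n$ such that
\begin{equation}\label{eq:main}
\Ent(f)\leqslant8\sum_{e\in\mathcal B}\Ent(f_e)+\Big(\tav+\frac{13}\gamma\Big)I(f).
\end{equation}
Consequently,
\[
\frac1{\la_{\CMLSI}}\leqslant\frac8{\la_{\MLSI}}+\frac{26}\gamma+2\tav\leqslant\frac{34}{\la_{\MLSI}}+2\tav .
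\]
\end{theorem}

\begin{proof}
Put
\[
\sigma=\Em f,\qquad S=\Em\sqrt f,\qquad R=\sqrt f-S,\qquad g=R^2,\qquad\beta=\int\tr g\,d\mu .
\]
Since $\Em R=0$, we have $\sigma=S^2+\Em g\geqslant S^2$. By \eqref{eq:PI} and \eqref{eq:sqrt},
\begin{equation}\label{eq:beta}
\gamma\beta\leqslant\E(R,R)\leqslant\tfrac14I(f).
\end{equation}

\emph{Step 1: from $f$ to $g$.} We have $f=(S+R)^2\leqslant2S^2+2g\leqslant2\sigma+2g$. Hence $h_{2+2v}(f,\sigma)\leqslant2h_v(g,\sigma)$ for $v\geqslant0$. Using $h_v(g,\sigma)\leqslant\tr g$ for $v\leqslant1$, we get
\[
\int_2^\infty h_u(f,\sigma)\,\frac{du}u\leqslant2\int_0^\infty h_v(g,\sigma)\,\frac{dv}{1+v}\leqslant2\tr g+2\int_1^\infty h_v(g,\sigma)\,\frac{dv}v .
\]
Let $s_j$ and $p_j$ be as in Lemma \ref{lem:pinch}. They do not depend on the point of $\Omega$. That lemma and Corollary \ref{cor:tail} give
\begin{equation}\label{eq:step1}
\Ent(f)\leqslant\frac3\gamma I(f)+12\beta+4\sum_j\int\tr\Lambda_{s_j}(p_jgp_j)\,d\mu .
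\end{equation}

\emph{Step 2: the basis.} For each $j$ with $p_j\neq0$, regard $Q_j=p_jR$ as a map from $\mathbb C^n$ to the range of $p_j$. Then $\Em Q_j=0$, $Q_jQ_j^*=p_jgp_j$ and $\sum_j\E(Q_j,Q_j)=\E(R,R)$. Let $\mathcal B_j$ be an orthonormal basis of the range of $p_j$ that diagonalizes $\Em(p_jgp_j)$, and let $\mathcal B=\bigcup_j\mathcal B_j$. By Lemma \ref{lem:diag},
\begin{equation}\label{eq:step2}
\sum_j\int\tr\Lambda_{s_j}(p_jgp_j)\,d\mu\leqslant\sum_j\sum_{e\in\mathcal B_j}\int\Lambda_{s_j}(g_e)\,d\mu+\tav\,\E(R,R)+2\beta .
\end{equation}

\emph{Step 3: from $g_e$ back to $f_e$.} Fix $e\in\mathcal B_j$. Then $\sigma_e=\Em f_e$ lies in $[s_j,4s_j)$. Set $a=f_e/\sigma_e$ and $b=g_e/\sigma_e$. Since $|Re|\leqslant|\sqrt f\,e|+|Se|$ and $S^2\leqslant\sigma$, we have $\sqrt b\leqslant\sqrt a+1$. We claim that
\begin{equation}\label{eq:scalar}
b\ln(1+4b)\leqslant2(a\ln a-a+1)+5b .
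\end{equation}
If $a\leqslant9$, then $b\leqslant16$ and $\ln(1+4b)\leqslant\ln65<5$. If $a>9$, then $b\leqslant16a/9$ and $1+4b\leqslant65a/9$. In that case $\ln(1+4b)\leqslant(\ln a-1)+3$ with $\ln a-1>0$, and \eqref{eq:scalar} follows again.

Now $\Lambda_{s_j}(g_e)\leqslant\sigma_e\,b\ln(1+4b)$. Integrating \eqref{eq:scalar} and summing over the basis gives
\begin{equation}\label{eq:step3}
\sum_j\sum_{e\in\mathcal B_j}\int\Lambda_{s_j}(g_e)\,d\mu\leqslant2\sum_{e\in\mathcal B}\Ent(f_e)+5\beta .
\end{equation}

Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we find
\[
\Ent(f)\leqslant\frac3\gamma I(f)+40\beta+4\tav\,\E(R,R)+8\sum_{e\in\mathcal B}\Ent(f_e).
\]
With \eqref{eq:beta} this is \eqref{eq:main}. Finally, each $f_e$ belongs to $\cA_1$. The scalar MLSI and \eqref{eq:DPI} give $\sum_e\Ent(f_e)\leqslant I(f)/(2\la_{\MLSI})$, and $\gamma\geqslant\la_{\MLSI}$. This proves the last assertion.
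\end{proof}

Theorem \ref{thm:A} follows, since its upper bound is trivial when $\la_{\MLSI}=0$ or $\tav=\infty$. Under an LSI, the dependence on the heat trace is only doubly logarithmic.

\begin{cor}\label{cor:loglog}
Suppose that $\LSI(\alpha)$ holds, and that $Z(t_0)\leqslant Z_0$ for some $t_0\geqslant0$ and $3\leqslant Z_0<\infty$. Then
\[
\frac1{\la_{\CMLSI}}\leqslant2t_0+\frac{37+2\ln\ln Z_0}\alpha .
\]
\end{cor}

\begin{proof}
The Hilbert--Schmidt operator $P_{t_0/2}$ has a kernel $k_x(y)\geqslant0$, with $\|k_x\|_{L^1}=1$ and $\int\|k_x\|_{L^2}^2\,d\mu(x)=Z(t_0)$. For $s>0$ let $q=1+e^{-\alpha s}$ and $\theta=2(q-1)/q$, so that $\theta\leqslant\min(1,2e^{-\alpha s})$. By hypercontractivity \cite{Gross} and H\"older's inequality,
\[
\|P_{s/2}k_x\|_{L^2}\leqslant\|k_x\|_{L^q}\leqslant\|k_x\|_{L^2}^\theta .
\]
Squaring, integrating in $x$ and using Jensen's inequality, we get $Z(t_0+s)\leqslant Z_0^\theta$. Hence $\tav\leqslant t_0+\alpha^{-1}\ln(2\log_2Z_0)$, and Theorem \ref{thm:main} applies.
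\end{proof}

\begin{rem}\rm
For a reversible chain on $N\geqslant3$ states we have $Z(0)=N$ and $\tav\leqslant\gamma^{-1}\ln N$. Therefore
\[
\la_{\CMLSI}\geqslant\frac{\la_{\MLSI}}{34+2\ln N},\qquad\la_{\CMLSI}\geqslant\frac{\la_{\LSI}}{37+2\ln\ln N},
\]
whatever the invariant measure is. A bound of the second kind was proved in \cite{GJLL} with $1/\min_x\mu(x)$ in place of $N$.
\end{rem}

\subsection{Applications to weighted sub-Laplacians}
We now show that, in the setting of Definition \ref{def:tame}, the scalar LSI forces the eigenvalues to grow at least logarithmically. The use of functional inequalities to control the spectrum is classical; see e.g.\ \cite{WangFY}.

\begin{theorem}\label{thm:weighted}
Let $(M,d,m)$ be $K$-regular, and let $d\mu=e^{-V}dm$ be a probability measure with $V$ a $K$-tame function. If $\mu$ satisfies $\LSI(\alpha)$, then it satisfies $\CMLSI(\la)$ for some $\la>0$ depending only on $K$ and $\alpha$. Conversely, $\CMLSI(\la)$ implies $\LSI(\la)$.
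\end{theorem}

\begin{proof}
The converse is the case $n=1$, since the semigroup is a diffusion. By Theorem \ref{thm:main} it is enough to prove $\tav\leqslant C$. Here and below, $c$ and $C$ are positive constants depending only on $K$ and $\alpha$.

\emph{Step 1: volumes.} For $x\in M$, $0<r\leqslant1$ and $L\geqslant1$,
\begin{equation}\label{eq:vol}
m(B(x,r))\geqslant K^{-2-d(o,x)-\log_2(1/r)},\qquad m(B(o,L))\leqslant K^{3L}.
\end{equation}
The first bound follows from doubling along a chain of unit balls from $o$ to $x$, and then at $x$ down to radius $r$. For the second, take a maximal $\frac12$-separated set in $B(o,L')$. The balls of radius $\frac14$ around its points are disjoint, and those of radius $2$ cover $B(o,L'+\frac54)$. Thus $m(B(o,L'+\frac54))\leqslant K^3m(B(o,L'+\frac14))$, and we iterate from $m(B(o,1))=1$.

\emph{Step 2: tails.} For $s\geqslant1$ let
\[
M_s=\{x:\ d(o,x)^2\leqslant s,\ V(x)\leqslant s\}.
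\]
Tameness at $o$ and \eqref{eq:vol} give $\mu(B(o,1))\geqslant c$. By Herbst's argument \cite[Section 5.4]{BGL}, the function $d(o,\cdot)$ differs from its mean by more than $r$ with probability at most $2e^{-\alpha r^2/2}$. Its mean is therefore at most $C$, and
\begin{equation}\label{eq:tails}
\mu(M\setminus M_s)\leqslant\mu\big(d(o,\cdot)^2>s\big)+e^{-s}m\big(B(o,\sqrt s+1)\big)\leqslant C_1e^{-c_1s},
\end{equation}
where $c_1,C_1>0$ depend only on $K$ and $\alpha$.

Let $g\in\dom(\E)$ be real with $\int g^2d\mu=1$. We apply the entropy inequality $\int g^2F\,d\mu\leqslant\Ent(g^2)+\ln\int e^Fd\mu$ to $F=c_1s\,1_{M\setminus M_s}$. By \eqref{eq:tails} and the LSI,
\begin{equation}\label{eq:out}
\int_{M\setminus M_s}g^2\,d\mu\leqslant\frac{2\alpha^{-1}\E(g,g)+\ln(1+C_1)}{c_1s}.
\end{equation}

\emph{Step 3: a covering of $M_s$.} Let $\rho=e^{-4Ks}$, and let $x_1,\dots,x_N$ be a maximal $\rho$-separated subset of $M_s$. The balls $B_i=B(x_i,\rho)$ cover $M_s$. The balls $B(x_i,\rho/2)$ are disjoint and lie in $B(o,\sqrt s+1)$, so \eqref{eq:vol} gives $N\leqslant e^{Cs}$. By doubling, no point lies in more than $K^3$ of the $B_i$. Since $W\leqslant3s$ on $M_s$, tameness gives $|V|\leqslant3Ks$ on each $B_i$.

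Suppose that $\int_{B_i}g\,dm=0$ for all $i$. The Poincar\'e inequality on $B_i$ extends to $\dom(\E)$ by density, and it yields
\begin{equation}\label{eq:in}
\int_{M_s}g^2\,d\mu\leqslant e^{3Ks}K\rho^2\sum_i\int_{B_i}|\nabla g|^2\,dm\leqslant K^4e^{-2Ks}\,\E(g,g).
\end{equation}

\emph{Step 4: counting eigenvalues.} Let $\ell\geqslant1$, and let $\mathcal H_\ell$ be the real spectral subspace of $-\cL$ for $[0,\ell]$. Choose $s=C\ell$ so large that the right sides of \eqref{eq:out} and \eqref{eq:in} are less than $\frac12$ when $\E(g,g)\leqslant\ell$. Then no unit vector of $\mathcal H_\ell$ satisfies all the $N$ linear conditions $\int_{B_i}g\,dm=0$. Hence $\dim\mathcal H_\ell\leqslant N\leqslant e^{C\ell}$.

The spectrum is therefore discrete, and $\ln(k+1)\leqslant C\max(\gamma_k,1)$. As $\gamma_k\geqslant\alpha$, this gives $\ln(k+1)\leqslant C\gamma_k$ for all $k\geqslant1$. By \eqref{eq:eig}, $\tav\leqslant C$.
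\end{proof}

\section{Ornstein--Uhlenbeck semigroups on Lie groups}\label{s:ou}

Let $G$ be a connected Lie group with identity $o$ and left Haar measure $m$. Let $X_1,\dots,X_k$ be left-invariant vector fields that generate its Lie algebra. On a Carnot group we take an orthonormal basis of the first layer. Let $H_t$ be the heat semigroup generated by $-\sum_iX_i^*X_i$ on $L^2(m)$. This operator equals $\sum_iX_i^2$ when $G$ is unimodular.

The \emph{heat kernel measure} $d\mu_t=p_t\,dm$ is defined by $H_tg(o)=\int g\,d\mu_t$. The associated \emph{Ornstein--Uhlenbeck semigroup} is the one with Dirichlet form $\int|\nabla g|^2d\mu_t$ on $L^2(\mu_t)$.

We use the following scalar results of Baudoin and Yang \cite[Theorems A, B and 8.10, Propositions 5.1 and 8.12]{BY}. For each $T<\infty$ there is a constant $C$ such that the following hold for $0<t\leqslant T$.
\begin{enumerate}
\item[a)] The doubling and Poincar\'e inequalities of Definition \ref{def:tame} hold with constant $C$ for all balls of radius $r\leqslant\sqrt T$.
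\item[b)] For all $x\in G$,
\[
C^{-1}e^{-Cd(o,x)^2/t}\leqslant m\big(B(o,\sqrt t)\big)\,p_t(x)\leqslant C .
\]
\item[c)] The measure $\mu_t$ satisfies $\LSI\big(\frac1{Ct}\big)$.
\end{enumerate}
If $G$ has polynomial volume growth, $C$ is independent of $T$. On a Carnot group it depends only on the homogeneous dimension.

Property c) comes from their gradient estimate $|\nabla H_tg|\leqslant C'H_t|\nabla g|$, by the standard interpolation argument \cite[Theorem 6.1]{BBBC}. It was observed in \cite[Section 4]{GG} that neither this estimate nor the interpolation has an evident matrix-valued version. Theorem \ref{thm:weighted} allows us to use only their scalar conclusion.

\begin{theorem}\label{thm:OU}
For each $T<\infty$ there is $c>0$ such that $\mu_t$ satisfies $\CMLSI(c/t)$ for $0<t\leqslant T$. In particular, for all $n$ and all smooth $f\in\cA_n$,
\[
\int_G\tr(f\ln f)\,d\mu_t-\tr\big(\mathbb E_{\mu_t}f\ln\mathbb E_{\mu_t}f\big)\leqslant\frac t{2c}\sum_{i=1}^k\int_G\tr\big((X_if)(X_i\ln f)\big)\,d\mu_t .
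\]
If $G$ has polynomial volume growth, $c$ is independent of $T$. On a Carnot group it depends only on the homogeneous dimension.
\end{theorem}

\begin{proof}
Fix $t\leqslant T$ and rescale:
\[
\tilde X_i=\sqrt t\,X_i,\qquad\tilde d=\frac d{\sqrt t},\qquad\tilde m=\frac m{m(B(o,\sqrt t))}.
\]
The $\tilde d$-ball of radius one around $o$ has $\tilde m$-measure one. By a), the space $(G,\tilde d,\tilde m)$ is $K$-regular for every $K\geqslant\max(C,2)$. Write $d\mu_t=e^{-V}d\tilde m$. By b),
\[
|V(x)|\leqslant\ln C+C\,\tilde d(o,x)^2 ,
\]
so $V$ is $K$-tame for some $K$ depending only on $C$.

The Dirichlet form of the fields $\tilde X_i$ is $t\int|\nabla g|^2d\mu_t$, and by c) it satisfies $\LSI(1/C)$. Theorem \ref{thm:weighted} shows that it satisfies $\CMLSI(c)$, with $c$ depending only on $C$. Dividing the form by $t$ gives the claim.
\end{proof}

For $a=(a_1,\dots,a_N)$ with $a_i>0$, let $\mathbb H^N_a$ be the Heisenberg group $\mathbb R^{2N}\times\mathbb R$ with horizontal fields
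\[
X_i=\partial_{x_i}-\frac{a_i}2y_i\partial_z,\qquad Y_i=\partial_{y_i}+\frac{a_i}2x_i\partial_z,\qquad1\leqslant i\leqslant N .
\]
Let $\mathbb H$ denote the case $N=1$, $a_1=1$. The next proof follows the scalar argument of M.~Gordina and L.~Luo \cite{GL}.

\begin{cor}\label{cor:heis}
There is an absolute constant $c>0$ such that the heat kernel measure $\mu_t$ on $\mathbb H^N_a$ satisfies $\CMLSI(c/t)$ for all $N$, $a$ and $t>0$.
\end{cor}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:OU} for $\mathbb H$. The CMLSI tensorizes \cite{GJL}, so the product of $N$ heat kernel measures on $\mathbb H\times\cdots\times\mathbb H$ satisfies $\CMLSI(c/t)$. The homomorphism
\[
\pi\big((x_i,y_i,z_i)_{i=1}^N\big)=\Big(x,y,\sum_ia_iz_i\Big)
\]
maps the horizontal fields of the $i$-th factor to $X_i$ and $Y_i$. It therefore maps the product measure to $\mu_t$. Thus $f$ and $f\circ\pi$ have the same entropy and the same Fisher information, and the inequality passes to $\mathbb H^N_a$.
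\end{proof}

\begin{rem}\rm
Corollary \ref{cor:heis} does not depend on \cite{BY}. On $\mathbb H$, properties a) and b) are classical \cite{Jerison,VSCC}, and c) follows from \cite{Li,BBBC}.
\end{rem}

\section{Final discussion}\label{s:final}

We close with remarks on the method, its consequences and its limits.

In the scalar theory, a defective LSI is made tight by the Rothaus lemma \cite{Rothaus}. That lemma is false for matrix-valued functions \cite{GJL,GJLL}, which was one of the obstacles identified in \cite{GG}. Corollary \ref{cor:tail} gives a substitute. In the notation of the proof of Theorem \ref{thm:main}, we have $f-u\sigma\leqslant2g-u\,\Em g$ for $u\geqslant2$. Lemma \ref{lem:count} i), applied to $g+\varepsilon$ and $\Em g+\varepsilon$ with $\varepsilon\downarrow0$, then yields
\[
\Ent(f)\leqslant2\Ent\big((\sqrt f-\Em\sqrt f)^2\big)+\frac3\gamma I(f).
\]
The Fisher information takes the place of the variance in the scalar lemma. This is close in spirit to the removal of the defect in \cite{GW}.

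The known consequences of a CMLSI now follow from the scalar inequality for all the semigroups considered here. One is stability under tensor products with quantum Markov semigroups that satisfy a CMLSI \cite{GJL}. Another is subgaussian concentration for matrix-valued Lipschitz functions \cite{GJL,GJLL}. D.~Huang and J.~Tropp \cite{HuangTropp} proved such concentration under the Bakry--\'Emery condition. In the setting of Theorem \ref{thm:B}, the scalar LSI can replace that condition, at the price of a constant that also depends on $K$.

It remains open whether the term $\tav$ can be removed from Theorem \ref{thm:A}, that is, whether $\la_{\CMLSI}\geqslant c\,\la_{\MLSI}$ for all classical symmetric semigroups. The same question is open with $\la_{\LSI}$ on the right. Our bound is not sharp in high dimension: for the standard Gaussian measure on $\mathbb R^N$, the time $\tav$ is of order $\ln N$, while $\la_{\CMLSI}=1$.

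A positive answer would need a replacement for Lemma \ref{lem:pure}, because the constant $\tav$ in that lemma is optimal. To see this, take the column vector $Q=(\sqrt{\pi_a}\phi_a)_a$, where the $\phi_a$ are finitely many orthonormal eigenfunctions of mean zero and $\pi_a$ is proportional to $e^{-t\gamma_a}$. Then \eqref{eq:pure} is an equality, and the lemma with $t$ in place of $\tav$ forces $\sum_ae^{-t\gamma_a}\leqslant1$.

\begin{thebibliography}{99}

\bibitem{BBBC}
D.~Bakry, F.~Baudoin, M.~Bonnefont, and D.~Chafa\"\i, \emph{On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. \textbf{255} (2008), 1905--1938.

\bibitem{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, Cham, 2014.

\bibitem{BY}
F.~Baudoin and G.~Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973, 2026.

\bibitem{Bhatia}
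R.~Bhatia, \emph{Positive definite matrices}, Princeton University Press, Princeton, 2007.

\bibitem{BGJ}
M.~Brannan, L.~Gao, and M.~Junge, \emph{Complete logarithmic Sobolev inequalities via Ricci curvature bounded below}, Adv. Math. \textbf{394} (2022), 108129.

\bibitem{Buser}
P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem{Frenkel}
P.~E. Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum \textbf{7} (2023), 1102.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GG}
L.~Gao and M.~Gordina, \emph{Complete modified logarithmic Sobolev inequality for sub-Laplacian on $\operatorname{SU}(2)$}, arXiv:2203.12731, 2022.

\bibitem{GJL}
L.~Gao, M.~Junge, and N.~LaRacuente, \emph{Fisher information and logarithmic Sobolev inequality for matrix-valued functions}, Ann. Henri Poincar\'e \textbf{21} (2020), 3409--3478.

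\bibitem{GJLL}
L.~Gao, M.~Junge, N.~LaRacuente, and H.~Li, \emph{Relative entropy decay and complete positivity mixing time}, arXiv:2209.11684, 2022.

\bibitem{GW}
L.~Gao and L.~Wang, \emph{Complete entropy contraction from conditional hyperboundedness}, arXiv:2610.35863, 2026.

\bibitem{GL}
M.~Gordina and L.~Luo, \emph{Logarithmic Sobolev inequalities on non-isotropic Heisenberg groups}, arXiv:2105.03163, 2021.

\bibitem{Gross}
L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HP}
F.~Hiai and D.~Petz, \emph{The proper formula for relative entropy and its asymptotics in quantum probability}, Comm. Math. Phys. \textbf{143} (1991), 99--114.

\bibitem{HT}
C.~Hirche and M.~Tomamichel, \emph{Quantum R\'enyi and $f$-divergences from integral representations}, arXiv:2306.12343, 2023.

\bibitem{HuangTropp}
D.~Huang and J.~A. Tropp, \emph{Nonlinear matrix concentration via semigroup methods}, arXiv:2006.16562, 2020.

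\bibitem{IN}
H.~Izeki and S.~Nayatani, \emph{Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata \textbf{114} (2005), 147--188.

\bibitem{Jerison}
D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{LJL}
H.~Li, M.~Junge, and N.~LaRacuente, \emph{Graph H\"ormander systems}, arXiv:2006.14578, 2020.

\bibitem{Li}
H.-Q. Li, \emph{Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg}, J. Funct. Anal. \textbf{236} (2006), 369--394.

\bibitem{Lindblad}
G.~Lindblad, \emph{Completely positive maps and entropy inequalities}, Comm. Math. Phys. \textbf{40} (1975), 147--151.

\bibitem{NS}
M.~Nussbaum and A.~Szko\l a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. \textbf{37} (2009), 1040--1057.

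\bibitem{Rothaus}
O.~S. Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{64} (1985), 296--313.

\bibitem{VSCC}
N.~Th. Varopoulos, L.~Saloff-Coste, and T.~Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, Cambridge, 1992.

\bibitem{WangFY}
F.-Y. Wang, \emph{Functional inequalities for empty essential spectrum}, J. Funct. Anal. \textbf{170} (2000), 219--245.

\bibitem{WangMT}
M.-T. Wang, \emph{A fixed point theorem of discrete group actions on Riemannian manifolds}, J. Differential Geom. \textbf{50} (1998), 249--267.

\bibitem{YG}
G.~Yoeli and G.~Gour, \emph{A half-page proof of Frenkel's integral formula}, arXiv:2612.06196, 2026.

\end{thebibliography}

\end{document}
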